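\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[top=3cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\mathrm{WF}}

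\begin{document}

\title{Blow-up and the time-slice axiom in Algebraic Classical Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine when the time-slice axiom holds in algebraic classical field theory. The fields are sections of an arbitrary fiber bundle over a globally hyperbolic spacetime, they obey semilinear wave equations, and no quantity is assumed to be small or formal. We show that the Koszul complex of the field equations is always a resolution of the on-shell algebra, even if solutions blow up. The map from the on-shell algebra of a neighborhood of a Cauchy surface to that of the whole spacetime is bijective for all neighborhoods exactly when all Cauchy data have global solutions. It is injective for all of them exactly when generic data do, and it is surjective exactly when blow-up is stable. In particular, the axiom holds for the $\varphi^4$ model in four dimensions and for wave maps in two, while it fails for wave maps into spheres in three or more.
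\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to settle the time-slice problem for nonlinear classical field theories in the algebraic approach. In this approach one starts from an algebra of functionals on the space of all field configurations, and imposes the dynamics by dividing out the ideal generated by the field equations. The time-slice axiom asks that the resulting \emph{on-shell algebra} of an arbitrarily thin neighborhood $N$ of a Cauchy surface be the same as that of the whole spacetime $M$. Among the axioms of locally covariant field theory \cite{BFV}, it is the one which says that there is a dynamical law.

The framework was built by Brunetti, Fredenhagen and Ribeiro \cite{BFR} for scalar fields, and by Brunetti and Moro \cite{BM} for sections of fiber bundles. Both works analyze the field equations through their linearization. The first postpones the nonlinear dynamics to a sequel, which to our knowledge has not appeared. The second lists the time-slice axiom among its open problems.

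The closest earlier result is due to Hawkins, Rejzner and Visser \cite{HRV}. They found that the microcausal functionals of \cite{BFR,BM} are not closed under the Peierls bracket, and replaced them by \emph{equicausal} functionals. For \emph{linear} field equations they proved that the Koszul complex is a resolution and that the axiom holds. With interactions, the axiom is known in the sense of formal power series \cite{CF}. Khavkine \cite{Kh} obtains an analogue of it for algebras of functions on spaces of solutions, and Benini and Schenkel \cite{BeS}, who also work on the solution space, leave it for future work. In the Batalin--Vilkovisky formalism \cite{FR}, exactness of the Koszul complex of a nonlinear equation is deduced from regularity assumptions, and the ideal is identified with the functionals that vanish on all solutions.

What separates the nonlinear problem from the linear and the formal ones is that solutions can blow up. We make no assumption that excludes this. For every semilinear wave equation, and for both smooth and equicausal functionals, we prove the following about the on-shell algebras and the natural map $\iota_N:\cA(N)\to\cA(M)$.
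\begin{itemize}
\item The Koszul complex is always a resolution of $\cA(M)$. The on-shell ideal consists of the functionals which vanish on all configurations that solve the equations on a large enough compact set (Theorem \ref{thm:koszul}).
\item The map $\iota_N$ is always an isomorphism on germs at a global solution (Theorem \ref{thm:local}).
\item It is surjective if and only if blow-up is stable (Theorem \ref{thm:surj}).
\item It is injective for all $N$ if and only if generic data have global solutions (Theorem \ref{thm:inj}).
\item It is bijective for all $N$ if and only if all data have global solutions (Theorem \ref{thm:main}).
\end{itemize}
Thus the time-slice axiom is \emph{equivalent} to global regularity for large data. For wave maps, the guiding example of \cite{BM}, the answer depends on the dimension and on the target, and it is negative for spheres in four dimensions.

The proofs never solve a large-data Cauchy problem. Near a configuration that solves the equations on a given compact region, retarded and advanced M{\o}ller maps exist however the configuration behaves elsewhere, and they yield a nonlinear version of the homotopy of \cite{HRV}. Near any other configuration the equations generate the unit ideal, and the classical contraction of a Koszul complex away from its zero locus applies. We join these local constructions by partitions of unity whose members are observables of one fixed compact region. The microlocal ingredient is that M{\o}ller maps preserve equicausality.

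The paper is organized as follows.

Section~$2$ fixes the geometry of spacetime and of the configuration space.

Section~$3$ introduces the observables, the Koszul complex and the on-shell algebra, and singles out the maps of configurations that preserve equicausality.

Section~$4$ collects what we need about the nonlinear Cauchy problem and constructs the M{\o}ller maps.

Section~$5$ proves that the Koszul complex is a resolution and computes the characters of the on-shell algebra.

Section~$6$ contains the results on the time-slice axiom.

Section~$7$ applies them to wave maps and to the quartic interaction. The examples show that injectivity and surjectivity can each hold without the other, and that the on-shell ideal can be smaller than the ideal of functionals vanishing on all solutions.

The Appendix proves a uniform microlocal estimate for Green operators.

\section{Geometrical setting}

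\subsection{Preliminaries}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $m\geq2$, and let $\Sigma$ be a smooth spacelike Cauchy hypersurface. By \cite{BS} we may write $M=\R\times\Sigma$, where the first coordinate $t$ is a temporal function with Cauchy level sets, $\partial_t$ is timelike, and $\Sigma=\{t=0\}$. For a compact set $K\subset M$ we put
\[
K^\sharp\doteq\big(J^-(K)\cap\{t\geq0\}\big)\cup\big(J^+(K)\cap\{t\leq0\}\big).
\]
This is a compact set containing $K$. It is the region through which data on $\Sigma$ influence $K$.

We call an open set $\Omega$ \emph{determined} if $\{x\}^\sharp\subset\Omega$ for all $x\in\Omega$. Such a set is causally convex and has $\Omega\cap\Sigma$ as a Cauchy hypersurface. Unions and finite intersections of determined sets are determined. Every open set $O\supset K^\sharp$ contains a determined neighborhood of $K^\sharp$, namely $\{x:\{x\}^\sharp\subset O\}$, which is open because the causal relation is closed. A \emph{Cauchy neighborhood} is a determined set containing $\Sigma$, or equivalently a causally convex open neighborhood of $\Sigma$. Every causally convex open set that contains some Cauchy hypersurface is of this form for a suitable $\Sigma$ \cite{BS}.

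Let $B\to M$ be a fiber bundle with finite dimensional fibers which admits a section, and let $VB$ be its vertical bundle. We identify $B$ with $\R\times B|_\Sigma$ and fix a closed fiberwise embedding $B|_\Sigma\subset\Sigma\times\R^k$. Sections are then functions with values in $\R^k$. Norms of their derivatives refer to an auxiliary Riemannian metric on $M$.

The \emph{field equation} is $E(\varphi)=0$. Here $E(\varphi)$ is a section of $\varphi^*VB$ which in fibered coordinates has the form
\begin{equation}\label{eq:E}
E(\varphi)^i=g^{\mu\nu}\partial_\mu\partial_\nu\varphi^i+f^i(x,\varphi,\partial\varphi),
\end{equation}
with arbitrary smooth $f^i$. This is the form that an Euler--Lagrange expression takes under the normal hyperbolicity assumption of \cite{BM}, once its index is raised with the fiber metric. In the embedding, $E(\varphi)=\Box_g\varphi+f(x,\varphi,d\varphi)$, and $f$ can be extended smoothly to all first jets of $\R^k$-valued functions.

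\subsection{Topology and geometry of field configurations}

We write $\Gamma(M)$ for the set of smooth sections of $B$, and $\Gamma(N)$ for the sections over a Cauchy neighborhood $N$. For $O\subset M$ open, the \emph{$O$-topology} on $\Gamma(M)$ is that of convergence of all derivatives on compact subsets of $O$. It is pseudometrizable and second countable. When no set is mentioned we mean $O=M$. For $K$ compact we put
\[
\cS(K)\doteq\{\varphi\in\Gamma(M):E(\varphi)=0\text{ on }K\},
\]
and we define $\cS_N(L)\subset\Gamma(N)$ in the same way for compact $L\subset N$.

A \emph{chart} at $\varphi_0\in\Gamma(M)$ is a fiber preserving diffeomorphism $e$ from $V=\varphi_0^*VB$ onto an open subset of $B$, which maps the zero section to $\varphi_0$. The ultralocal charts of \cite{BM} become such maps after rescaling the fibers. If $\chi\in C_c^\infty(O)$, then $\chi\,e^{-1}(\varphi)$ is a well defined element of the Fr\'echet space $\Gamma^\infty(V)$ for all $\varphi$ in an $O$-neighborhood of $\varphi_0$. The vertical derivative of $e$ identifies $(e\circ u)^*VB$ with $V$. It turns $E$ into an operator $E_e$ on $\Gamma^\infty(V)$, again of the form \eqref{eq:E}. We shall always write
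\begin{equation}\label{eq:P}
P(u)\doteq E_e(u)-E_e(0).
\end{equation}
So $P(0)=0$, and $P=E_e$ wherever $\varphi_0$ solves the field equation.

The \emph{Cauchy datum} of a section is $d(\varphi)\doteq(\varphi,\partial_t\varphi)|_\Sigma$. The data form a closed subset $\cC$ of $C^\infty(\Sigma,\R^{2k})$, so $\cC$ is a Baire space.

\begin{lemma}\label{lem:ext}
Let $N$ be a Cauchy neighborhood, $\psi\in\Gamma(N)$, and $K\subset N$ compact. Some $\varphi\in\Gamma(M)$ agrees with $\psi$ near $K\cup\Sigma$.
\end{lemma}

\begin{proof}
Each line $\R\times\{y\}$ meets $N$ in an interval containing $0$. Take a smooth $\chi:M\to[0,1]$ supported in $N$ and equal to $1$ near $K\cup\Sigma$, and put $\varphi(t,y)=\psi(\chi(t,y)t,y)$.
\end{proof}

\section{Observables}

A functional $F:\Gamma(M)\to\R$ is \emph{localized} in a compact set $K$ if $F(\varphi)$ depends only on $\varphi|_K$. Such a functional is \emph{smooth} if, for every chart $e$, the map $u\mapsto F(e\circ u)$ is Bastiani smooth on $\Gamma^\infty(V)$. It is then $O$-continuous for every open $O\supset K$. The \emph{local} functionals $\int\eta\,f(j^l\varphi)\,d\mu_g$, with $\eta\in C_c^\infty(M)$ and $f$ smooth on a jet bundle, are examples.

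Let $\Xi_n\subset T^*M^n\setminus0$ be the closed cone of the $(\xi_1,\dots,\xi_n)$ whose entries all lie in the closed future cones or all lie in the closed past cones. Zero entries are allowed. The \emph{$\Xi_n$-topology} on smooth sections of a vector bundle over $M^n$ is the one induced by the normal topology of $\mathscr D'_{\Xi_n}$. The normal topology of $\mathscr D'_\Xi$ is generated by the strong topology of distributions and by the seminorms $\sup_{\xi\in W}(1+|\xi|)^l|\widehat{\chi w}(\xi)|$, where $W$ is a closed cone and $\supp\chi\times W$ is disjoint from $\Xi$.

We use the following results of Brouder, Dang and H\'elein \cite{BDH}. They hold for the normal topologies, under H\"ormander's usual conditions on the cones and with his usual cones in the target. Pull-back is continuous. Push-forward is continuous on distributions with a fixed support on which the map is proper. The tensor product and the product are hypocontinuous, which means that they are equicontinuous in one factor when the other ranges over a bounded set.

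\begin{definition}[\cite{HRV}]\label{def:ec}
A smooth functional $F$ on an open subset of $\Gamma^\infty(V)$ is \emph{equicausal} if, for each $n\geq1$ and each compact subset $\cK$ of its domain, the derivatives $F^{(n)}[u]$, $u\in\cK$, are equicontinuous linear forms on $\Gamma^\infty(V^{\boxtimes n})$ for the $\Xi_n$-topology. A functional on $\Gamma(M)$ is equicausal if it is so in every chart.
\end{definition}

Throughout the paper, $\cF(M)$ denotes \emph{either} the compactly localized smooth functionals \emph{or} the compactly localized equicausal ones. All results hold for both choices. We give the proofs for the second. For the first, read ``equicausal'' and ``admissible'' as ``smooth''.

\begin{definition}\label{def:adm}
Let $V,W$ be vector bundles over $M$. A set of continuous linear maps $T:\Gamma^\infty(V^{\boxtimes n})\to\Gamma^\infty(W)$ is \emph{admissible} if, for every $r\geq0$ and every auxiliary vector bundle over $M^r$, the maps $T\otimes\mathrm{id}$ are equicontinuous from the $\Xi_{n+r}$-topology to the $\Xi_{1+r}$-topology. A smooth map $\Phi$ from an open subset of $\Gamma^\infty(V)$ to $\Gamma^\infty(W)$ is \emph{admissible} if $\{\Phi^{(n)}[u]:u\in\cK\}$ is admissible for all $n\geq1$ and all compact $\cK$. For smooth families $\Phi_\lambda$, $\lambda\in[0,1]$, we require this uniformly in $\lambda$.
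\end{definition}

\begin{lemma}\label{lem:calc}
The following statements hold, also for families.
\begin{itemize}
\item[$(i)$] Sums and compositions of admissible maps are admissible. If $F$ is equicausal and $\Phi$ is admissible, then $F\circ\Phi$ is equicausal.
\item[$(ii)$] Nonlinear differential operators are admissible.
\item[$(iii)$] If $\Phi$ is admissible, so is $(u,v)\mapsto d\Phi[u]v$. If $F$ is equicausal, so is $(u,v)\mapsto dF[u](v)$.
\item[$(iv)$] Local functionals are equicausal. So are smooth functions of finitely many equicausal functionals, and integrals $\int_0^1\lambda^pF\circ\Phi_\lambda\,d\lambda$ with $F$ equicausal and $\Phi_\lambda$ admissible.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ By Fa\`a di Bruno's formula, $(F\circ\Phi)^{(n)}[u]$ is, up to permutations of the variables, a finite sum of terms
\[
F^{(b)}[\Phi(u)]\circ\big(\Phi^{(n_1)}[u]\otimes\dots\otimes\Phi^{(n_b)}[u]\big).
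\]
The tensor product is a composition of $b$ maps of the form $T\otimes\mathrm{id}$, the cones $\Xi_n$ are permutation invariant, and $\Phi$ maps compact sets to compact sets. The same argument applies to a composition of two maps.

$(ii)$ The $n$-th derivative of such an operator applies a fixed linear differential operator on $M^n$, restricts to the diagonal, and multiplies by a smooth bundle map which stays bounded for $u\in\cK$. A sum of covectors in a closed future cone lies in that cone, and it vanishes only if all summands do. Hence $\Xi_{n+r}$ avoids the conormal bundle of the partial diagonal $M\times M^r\subset M^{n+r}$ and pulls back into $\Xi_{1+r}$. The claim follows from \cite{BDH}.

$(iii)$ The $n$-th derivative of $d\Phi[u]v$ is a sum of copies of $\Phi^{(n)}[u]$ and of $\Phi^{(n+1)}[u](v\otimes\,\cdot\,)$, composed with bundle projections. For $v$ in a bounded set of smooth sections, the maps $w\mapsto v\otimes w$ are equicontinuous from the $\Xi_{n+r}$-topology to the $\Xi_{n+r+1}$-topology. The proof for $F$ is the same.

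$(iv)$ A local functional is a differential operator followed by integration against a test function. For the second claim we use the chain rule and \cite[\S2.3]{HRV}: the tensor product of an equicontinuous family on $\mathscr D'_{\Xi_a}$ and one on $\mathscr D'_{\Xi_b}$ is equicontinuous on $\mathscr D'_{\Xi_{a+b}}$. Finally, a bound by a fixed seminorm survives integration over $\lambda$.
\end{proof}

Equicausality is a local property in $u$, since a compact set is a finite union of small compact sets. After a cutoff, a change of chart is a differential operator of order zero. So equicausality can be checked near each configuration in any one chart. Restriction to an open subset of $M$, and extension by zero after a cutoff, are clearly admissible too.

\begin{lemma}\label{lem:pou}
Let $O\subset M$ be open. Every $O$-neighborhood of a configuration $\varphi_0$ contains the $O$-closure of $\{\rho\neq0\}$ for some $\rho\in\cF(M)$ which is localized in $O$ and equals $1$ near $\varphi_0$. Every $O$-open cover of $\Gamma(M)$ has a subordinate countable partition of unity $(\rho_n)$ by elements of $\cF(M)$ localized in $O$, which is locally finite in the $O$-topology.
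\end{lemma}

\begin{proof}
Consider the local functionals $q(\varphi)=\int\eta\sum_{i\leq l}|\nabla^i(\varphi-\varphi_0)|^2d\mu_g$ with $0\leq\eta\in C_c^\infty(O)$. By Sobolev embedding, the sets $\{q\leq2\}$ form a basis of $O$-neighborhoods of $\varphi_0$. Take $\rho=\beta(q)$, where $\beta:\R\to[0,1]$ is smooth, $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$.

Given a cover, second countability provides countably many sets $\{q_n<1\}$ which cover $\Gamma(M)$, with each $\{q_n\leq2\}$ inside a member of the cover. Put $\rho_n=\beta(q_n)\prod_{i<n}(1-\beta(q_i))$. On $\{q_i<1\}$ all $\rho_n$ with $n>i$ vanish, and the others sum to $1$.
\end{proof}

We shall use the lemma as follows. Suppose that $O$ is relatively compact, and that on the member of the cover assigned to $\rho_n$ we are given an equicausal functional $F_n$ which depends only on $\varphi|_O$. Then $\sum_n\rho_nF_n$ belongs to $\cF(M)$ and is localized in $\overline O$.

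A \emph{$p$-vector field} is a functional $X(\varphi;a_1,\dots,a_p)$ which is multilinear and alternating in the sections $a_i$ of $\varphi^*VB$, and which belongs to the class $\cF$ of the bundle $VB\times_B\dots\times_BVB\to M$. The $a_i$ are the antifields, with their index raised like that of $E$. We denote the space of $p$-vector fields by $\cX^p(M)$, so that $\cX^0=\cF$. The \emph{Koszul differential} is
\[
(\delta X)(\varphi;a_2,\dots,a_p)\doteq X(\varphi;E(\varphi),a_2,\dots,a_p).
\]
By Lemma \ref{lem:calc} it maps $\cX^p$ to $\cX^{p-1}$. It is $\cF$-linear, it is a graded derivation of the exterior product, and $\delta^2=0$.

\begin{definition}\label{def:ts}
The \emph{on-shell ideal} is $\cI(M)\doteq\delta\cX^1(M)$, and the \emph{on-shell algebra} is $\cA(M)\doteq\cF(M)/\cI(M)$. For a Cauchy neighborhood $N$, restriction of configurations induces a chain map $\cX^\bullet(N)\to\cX^\bullet(M)$ and a homomorphism
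\[
\iota_N:\cA(N)\to\cA(M).
\]
The \emph{time-slice axiom} holds if $\iota_N$ is bijective for every $\Sigma$ and every Cauchy neighborhood $N$ of $\Sigma$.
\end{definition}

\begin{remark}
The Green operators of a causally convex region are restrictions of those of $M$, so $\iota_N$ intertwines the Peierls brackets wherever these are defined. Bijectivity is therefore the whole content of the axiom, and the bracket plays no further role here.

As in \cite{HRV}, our vector fields may be as singular as our functionals. The ideal of \cite{BM} uses only vector fields with smooth values, and with it the axiom would already fail for the free field. Indeed, if a linear functional were congruent modulo that ideal to a functional localized in $N$, then differentiation at $\varphi=0$ would show that its kernel is smooth outside $N$.
\end{remark}

\section{The nonlinear Cauchy problem}

We take for granted the linear theory \cite{BGP,BW}. A normally hyperbolic operator has a well posed Cauchy problem with finite propagation speed, and unique retarded and advanced Green operators. Its solutions obey energy estimates in all Sobolev norms, on slabs and on the sets $K^\sharp$. The constant in the basic $H^1$ estimate depends on the lower order coefficients only through their supremum.

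The difference of two solutions of the same semilinear equation solves a homogeneous linear one. Hence solutions are unique, given their Cauchy data, on slabs and on determined sets. The next lemma and proposition are the standard semilinear theory (see \cite[Chapter 16]{Ta}), in the form that we need.

\begin{lemma}\label{lem:small}
Let $P$ be as in \eqref{eq:P}, let $K_0\subset\{|t|<T\}$ be compact, and let $\tau\in[-T,T]$. Consider sources $j$, and Cauchy data at $t=\tau$, which are smooth, supported in $K_0$, and lie in a small neighborhood of zero. Then $P(u)=j$ has a smooth solution on $[-T,T]\times\Sigma$ with these data. It depends smoothly on the data and the source, and it is supported in
\[
A=J^+(K_0\cap\{t\geq\tau\})\cup J^-(K_0\cap\{t\leq\tau\}).
\]
\end{lemma}

\begin{proof}
Write $P=D+Q$ with $D=dP[0]$. Let $Y^s$ be the Banach space of sections in $C^0H^s\cap C^1H^{s-1}$ on the slab which are supported in $A$. The set $A$ meets the slab in a compact set. Let $S$ be the solution operator of $D$. It maps the data, and sources in $C^0H^{s-1}$ supported in $A$, boundedly to $Y^s$. For $s>m/2+1$ the map $Q:Y^s\to C^0H^{s-1}$ is smooth, preserves supports, and vanishes to second order at $0$. Fix such an $s$. The inverse function theorem solves
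\[
u+S(0,Q(u))=S(\text{data},j)
\]
for small data and sources.

For $s'>s$, Moser's inequality bounds $\|Q(u)\|_{H^{s'-1}}$ linearly by the $H^{s'}\times H^{s'-1}$ norm of $(u,\partial_tu)$, with a constant that depends only on $\|u\|_{C^1}$. By Gronwall's lemma the solution stays in every $Y^{s'}$, and by the equation it is smooth. The linearization of $P$ at $u$ is then normally hyperbolic with smooth coefficients. So the inverse function theorem applies at $u$ in each $Y^{s'}$ and gives smooth dependence there. The equation expresses the higher time derivatives of $u$ smoothly through these.
\end{proof}

For $d\in\cC$, let $\Omega(d)$ be the union of all determined sets which carry a solution of $E(\varphi)=0$ with datum $d$. By uniqueness these solutions glue to one solution $\varphi_d$ on $\Omega(d)$.

The set $\Omega(d)$ contains $\Sigma$, so it is a Cauchy neighborhood. To see this, use Borel's lemma to find $\varphi_0$ with datum $d$ such that $E(\varphi_0)$ vanishes to infinite order on $\Sigma$. In a chart at $\varphi_0$, apply Lemma \ref{lem:small} with zero data at $\tau=0$ and $j=-\chi\,\beta(t/\epsilon)E_e(0)$. Here $\chi$ and $\beta$ are cutoffs equal to $1$ near a given point of $\Sigma$ and near $0$ respectively, and $j\to0$ as $\epsilon\to0$.

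\begin{definition}
For $K\subset M$ compact, $\cC_K\doteq\{d\in\cC:K\subset\Omega(d)\}$ is the set of data which are \emph{regular up to $K$}. A datum is \emph{global} if $\Omega(d)=M$.
\end{definition}

\begin{proposition}\label{prop:cauchy}
Let $K\subset M$ be compact.
\begin{itemize}
\item[$(i)$] If a section $\varphi$ over a Cauchy neighborhood solves the field equation near $K^\sharp$, then $d(\varphi)\in\cC_K$ and $\varphi=\varphi_{d(\varphi)}$ near $K^\sharp$. Every element of $\cC_K$ is the datum of such a section $\varphi\in\Gamma(M)$.
\item[$(ii)$] Let $\varphi\in\Gamma(M)$ solve the equation near $K^\sharp$, and let $d_n\in\cC$ converge to $d(\varphi)$ on a neighborhood of $K^\sharp\cap\Sigma$. Then $d_n\in\cC_K$ for large $n$, and there are $\varphi_n\to\varphi$ in $\Gamma(M)$ with $\varphi_n=\varphi_{d_n}$ near $K^\sharp$. In particular $\cC_K$ is open, and whether $d\in\cC_K$ depends only on the germ of $d$ along $K^\sharp\cap\Sigma$.
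\item[$(iii)$] Let $d_n\to d$ in $\cC$, and let $\Omega$ be a determined set contained in all $\Omega(d_n)$. If $(\varphi_{d_n})$ is bounded in $C^2$ on compact subsets of $\Omega$, then $\Omega\subset\Omega(d)$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Restrict $\varphi$ to a small determined neighborhood of $K^\sharp$. For the converse apply Lemma \ref{lem:ext} to $\varphi_d$.

$(ii)$ Take a chart at $\varphi$ and multiply the data $e^{-1}(d_n)$ by a fixed cutoff equal to $1$ near $K^\sharp\cap\Sigma$. The resulting data tend to zero. Lemma \ref{lem:small}, with $\tau=0$ and $j=0$, gives solutions $u_n\to0$ on a slab containing $K^\sharp$ in its interior. Put $\varphi_n=e\circ(\zeta u_n)$, where $\zeta$ is a test function in the slab equal to $1$ near $K^\sharp$. On a fixed determined neighborhood of $K^\sharp$, the section $\varphi_n$ solves the field equation with datum $d_n$.

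$(iii)$ We show by induction on $l\geq2$ that the solutions are bounded in $H^l_{\mathrm{loc}}(\Omega)$. Differentiating the embedded equation $l$ times, we find that $w=\nabla^l\varphi_{d_n}$ satisfies $\Box w+a\cdot\nabla w=b$ with $a$ locally bounded. Each term of $b$ is a locally bounded coefficient times either one derivative of order at most $l$, or a product of derivatives of $\nabla^2\varphi_{d_n}$ of total order at most $l-2$. By the Gagliardo--Nirenberg inequality, the $C^2$ and $H^l$ bounds give a bound for $b$ in $L^2_{\mathrm{loc}}$. The Cauchy data of $w$ are determined by $d_n$ through the equation, so they are bounded. The basic energy estimate now bounds $w$ in $H^1_{\mathrm{loc}}(\Omega)$, which completes the induction. A subsequence therefore converges in $C^\infty(\Omega)$. The limit is a section of $B$ because the embedding is closed, and it is a solution with datum $d$.
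\end{proof}

\begin{lemma}\label{lem:surfaces}
Let $\tau$ be a temporal function with Cauchy level sets. If every datum on every level set of $\tau$ is global, then every datum on $\Sigma$ is global.
\end{lemma}

\begin{proof}
Suppose that $x_0\notin\Omega(d)$, say with $t(x_0)>0$. Let $x$ minimize $\tau$ on the compact set $\{x_0\}^\sharp\setminus\Omega(d)$. Then $x\notin\Sigma$ and $\{x\}^\sharp\setminus\{x\}\subset\Omega(d)$. Choose $c<\tau(x)$ with $\{x\}^\sharp\cap\Sigma\subset\{\tau<c\}$. Let $\varphi\in\Gamma(M)$ agree with $\varphi_d$ near $\{x\}^\sharp\cap\{\tau\leq c\}$, and let $\varphi'$ be the global solution with the same datum as $\varphi$ on $\{\tau=c\}$. Join $\varphi$ for $\tau\leq c$ to $\varphi'$ for $\tau\geq c$. Near $\{x\}^\sharp$ the equation forces the jets to match, so we obtain a smooth solution there with datum $d$. Hence $x\in\Omega(d)$, a contradiction.
\end{proof}

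We now construct the M{\o}ller maps. As formal series they go back to \cite{DF}.

\begin{proposition}\label{prop:moller}
Let $P$ be as in \eqref{eq:P}, and let $K_0\subset\{|t|<T\}$ be compact. There are admissible maps $R^\pm$ from a neighborhood of $0$ in $\Gamma^\infty(V)$ to $\Gamma^\infty(V)$ with the following property. If $j$ is supported in $K_0$, then
\[
P(R^\pm(j))=j\quad\text{on }\{|t|<T\},
\]
and $R^\pm(j)$ vanishes near $t=\mp T$.
\end{proposition}

\begin{proof}
We treat the upper sign. Let $\eta$ be a test function in $\{|t|<T\}$ equal to $1$ on $K_0$. Let $R(j)$ be the solution of $P(R(j))=\eta j$ on $\{|t|\leq T+2\}$ with zero data at $t=-T-2$, given by Lemma \ref{lem:small}. It is supported in the compact set $A=J^+(\supp\eta)\cap\{t\leq T+2\}$. Take cutoffs $\zeta(t)$ and $\zeta'(t)$, equal to $1$ on $[-T,T]$ and $[-T-1,T+1]$, and supported in $(-T-1,T+1)$ and $(-T-2,T+2)$ respectively. We put $R^+=\zeta R$.

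Only admissibility remains to be shown. The operator $dP[\zeta'R(j)]$ is normally hyperbolic on $M$. It differs from $dP[0]$ by a first order operator whose coefficients are supported in $A$ and depend continuously on $j$. Let $G_j$ be its retarded Green operator, and let $\eta_1$ be a test function equal to $1$ near $A$. Define $T_1=\eta_1G_j\eta$ and, for $n\geq2$,
\[
T_n=-\eta_1G_j\eta_1\sum P^{(b)}[\zeta'R(j)]\circ(T_{n_1}\otimes\dots\otimes T_{n_b}).
\]
The sum runs over the partitions of the $n$ arguments into $b\geq2$ blocks. Differentiating $P(R(j))=\eta j$ and using uniqueness, we see by induction that $R^{(n)}[j]=T_n$ on $\{|t|\leq T+1\}$. Let $j$ range over a compact set. The Green operators with cutoffs then form an admissible set by Proposition \ref{prop:green}, and so do the $P^{(b)}$ by Lemma \ref{lem:calc}$(ii)$. Admissible sets compose as in Lemma \ref{lem:calc}$(i)$, so the operators $\zeta T_n$ form an admissible set.
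\end{proof}

\section{The on-shell ideal}

The results of this section hold on any globally hyperbolic spacetime, and in particular on Cauchy neighborhoods.

\begin{theorem}\label{thm:koszul}
Let $K$ be compact, let $O\supset K$ be open and relatively compact, and let $X\in\cX^p(M)$ be localized in $K$. Assume that $\delta X=0$ if $p\geq1$, and that $X$ vanishes on $\cS(K)$ if $p=0$. Then $X=\delta Y$ for some $Y\in\cX^{p+1}(M)$ localized in $\overline O$.

Consequently, the Koszul complex $(\cX^\bullet(M),\delta)$ is a resolution of $\cA(M)$, and
\begin{equation}\label{eq:ideal}
\cI(M)=\{F\in\cF(M):F\text{ vanishes on }\cS(K)\text{ for some compact }K\}.
\end{equation}
\end{theorem}

\begin{proof}
The differential is $\cF$-linear. By Lemma \ref{lem:pou} it is therefore enough to solve $\delta Y=X$ on an $O$-neighborhood of each $\varphi_0\in\Gamma(M)$, with $Y$ depending only on the restrictions of its arguments to $O$.

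\medskip
\emph{Case 1: $E(\varphi_0)$ does not vanish identically on $O$.} Put $Z(\varphi;a)=\int\eta\,\langle E(\varphi),a\rangle\,d\mu_g$, with the Euclidean product of $\R^k$. For a suitable $0\leq\eta\in C_c^\infty(O)$, the functional $q=\delta Z=\int\eta|E(\varphi)|^2d\mu_g$ is positive near $\varphi_0$. There $Y=q^{-1}Z\wedge X$ satisfies $\delta Y=X-q^{-1}Z\wedge\delta X=X$.

\medskip
\emph{Case 2: $E(\varphi_0)=0$ on $O$.} We work in a chart at $\varphi_0$, so that $E_e=P$ on $O$. Choose $\chi_1,\chi\in C_c^\infty(O)$ with $\chi_1=1$ near $K$ and $\chi=1$ near $\supp\chi_1$. Let $R^+$ be the M{\o}ller map for $K_0=\supp\chi$. For $\lambda\in[0,1]$, and for $u$ with $\chi u$ small, define
\[
j_\lambda=P(\chi u)-(1-\lambda)\chi_1P(\chi u),\qquad h_\lambda=R^+(j_\lambda),\qquad G_\lambda a=dR^+[j_\lambda](\chi_1a).
\]
By Lemma \ref{lem:calc}, $h_\lambda$ and $G_\lambda a$ are admissible families of maps of $u$ and of $(u,a)$. Near $K$ they satisfy
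\begin{equation}\label{eq:ids}
P(h_\lambda)=\lambda P(u),\qquad dP[h_\lambda]\,G_\lambda a=a,\qquad\partial_\lambda h_\lambda=G_\lambda P(u),\qquad h_1=u.
\end{equation}
The first two identities come from $P\circ R^+=\mathrm{id}$ and its derivative. The third comes from $\partial_\lambda j_\lambda=\chi_1P(u)$. The fourth holds because $R^+(P(\chi u))=\chi u$ on the slab, by uniqueness.

Write $dX(u;a)(v)$ for the derivative of $X$ in its first argument. For any $p$-vector field $X$ localized in $K$, set
\[
(HX)(u;a_0,\dots,a_p)=\int_0^1\lambda^p\sum_{i=0}^p(-1)^i\,dX(h_\lambda;a_0,\dots,\widehat{a_i},\dots,a_p)(G_\lambda a_i)\,d\lambda.
\]
This is multilinear and alternating, and it is equicausal by Lemma \ref{lem:calc}. It depends only on the restrictions of its arguments to $\supp\chi$. Hence it defines a $(p+1)$-vector field on an $O$-neighborhood of $\varphi_0$.

Abbreviate $a=(a_1,\dots,a_p)$, and let $a^{(i)}$ be this list with $a_i$ omitted. Inserting $a_0=P(u)$ and using the third identity in \eqref{eq:ids}, we get
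\[
(\delta HX)(u;a)=\int_0^1\lambda^p\Big[dX(h_\lambda;a)(\partial_\lambda h_\lambda)+\sum_{i=1}^p(-1)^i\,dX\big(h_\lambda;P(u),a^{(i)}\big)(G_\lambda a_i)\Big]d\lambda.
\]
For $p\geq1$, the first two identities give
\begin{align*}
(H\delta X)(u;a)&=\int_0^1\lambda^{p-1}\sum_{i=1}^p(-1)^{i-1}\Big[dX\big(h_\lambda;P(h_\lambda),a^{(i)}\big)(G_\lambda a_i)+X\big(h_\lambda;dP[h_\lambda]G_\lambda a_i,a^{(i)}\big)\Big]d\lambda\\
&=\int_0^1\Big[\lambda^p\sum_{i=1}^p(-1)^{i-1}dX\big(h_\lambda;P(u),a^{(i)}\big)(G_\lambda a_i)+p\lambda^{p-1}X(h_\lambda;a)\Big]d\lambda.
\end{align*}
The two sums cancel, and so
\[
(\delta H+H\delta)X(u;a)=\int_0^1\frac{d}{d\lambda}\big[\lambda^pX(h_\lambda;a)\big]d\lambda=
\begin{cases}X(u;a),&p\geq1,\\ X(u)-X(h_0),&p=0.\end{cases}
\]
If $p=0$ then $X(h_0)=0$, since $e\circ h_0\in\cS(K)$ by \eqref{eq:ids}. In both cases $Y=HX$ solves $\delta Y=X$.

\medskip
This proves the first assertion, and with it exactness and the inclusion $\supset$ in \eqref{eq:ideal}. Conversely, if $Y\in\cX^1(M)$ is localized in $K$, then $\delta Y$ vanishes on $\cS(K)$ because $Y$ is linear in the antifield.
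\end{proof}

The off-shell scalar analogue of the next statement is in \cite{BFR}.

\begin{proposition}\label{prop:char}
The unital homomorphisms $\cA(M)\to\R$ are exactly the evaluations at solutions $\varphi\in\Gamma(M)$ of the field equation. Hence, if $\iota_N$ is bijective, every solution on $N$ extends to $M$.
\end{proposition}

\begin{proof}
Let $\omega$ be a character of $\cF(M)$. Given $F_1,\dots,F_n$, some configuration $\varphi$ satisfies $F_i(\varphi)=\omega(F_i)$ for all $i$. Otherwise $\sum(F_i-\omega(F_i))^2$ would be an invertible element of the kernel of $\omega$.

Take a countable list of local functionals which contains squared Sobolev norms of all orders on an exhaustion of $M$, and a family of linear functionals that separates points. Given $F\in\cF(M)$, choose $\varphi_n$ at which $F$ and the first $n$ members of the list take the values prescribed by $\omega$. The sequence is bounded in $C^\infty(M,\R^k)$, so a subsequence converges to some $\varphi\in\Gamma(M)$. The linear functionals determine $\varphi$ independently of $F$, and $F(\varphi)=\omega(F)$ by continuity. If $\omega$ annihilates $\cI(M)$, then it annihilates every $\int\eta|E|^2d\mu_g$, so $\varphi$ is a solution. The converse is clear. Finally, the map induced by $\iota_N$ on characters is restriction of solutions.
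\end{proof}

\begin{remark}\label{rem:robust}
This proof uses only that the algebra consists of continuous functionals, contains the local ones and is closed under inversion, and that the ideal contains $\int\eta|E|^2d\mu_g$ and vanishes on solutions. It therefore also applies to compactly localized microcausal functionals with the ideal of \cite{BM}. No such choice of observables satisfies the axiom in the presence of blow-up.
\end{remark}

\section{The time-slice axiom}

In this section $N$ is a Cauchy neighborhood of $\Sigma$. We identify $F'\in\cF(N)$ with the functional $\varphi\mapsto F'(\varphi|_N)$ on $\Gamma(M)$. The following lemma moves an observable into $N$, locally in configuration space.

\begin{lemma}\label{lem:evol}
Let $F\in\cF(M)$ be localized in $K$, and let $O\subset N$ be an open neighborhood of $K^\sharp\cap\Sigma$. Suppose that $\psi_0\in\Gamma(N)$ solves the field equation near $K^\sharp\cap\Sigma$ and that $d(\psi_0)\in\cC_K$. Then there are an $O$-neighborhood $\cW\subset\Gamma(N)$ of $\psi_0$ and an equicausal functional $F_{\cW}$ on $\cW$, localized in a compact subset of $O$, such that
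\[
F(\varphi)=F_{\cW}(\varphi|_N)
\]
whenever $\varphi\in\Gamma(M)$ solves the equation near $K^\sharp$ and $\varphi|_N\in\cW$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:cauchy}$(i)$ there is $\varphi_0\in\Gamma(M)$ with datum $d(\psi_0)$ which solves the equation near $K^\sharp$. By uniqueness, $\varphi_0=\psi_0$ on a neighborhood $O_1\subset O$ of $K^\sharp\cap\Sigma$. Take a chart at $\varphi_0$ and $\chi\in C_c^\infty(O_1)$ equal to $1$ near $K^\sharp\cap\Sigma$. Choose $\epsilon>0$ so small that $\chi=1$ near $K^\sharp\cap\{|t|\leq\epsilon\}$. Let $\kappa_+(t)$ be smooth, equal to $1$ for $t\leq\epsilon/2$ and to $0$ for $t\geq\epsilon$, and put $\kappa_-(t)=\kappa_+(-t)$. Let $R^\pm$ be the M{\o}ller maps for $K_0=\supp\chi$, on a slab which also contains $K^\sharp$.

For $\psi$ in a small $O$-neighborhood $\cW$ of $\psi_0$, define
\[
u=\chi\,e^{-1}(\psi),\qquad v=R^+\big(\kappa_+P(u)\big)+R^-\big(\kappa_-P(u)\big)-u,\qquad F_{\cW}(\psi)=F(e\circ v).
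\]
This functional is localized in $\supp\chi$, and it is equicausal by Lemma \ref{lem:calc} and Proposition \ref{prop:moller}. On the slab, uniqueness shows that the first summand of $v$ equals $u$ for $t<\epsilon/2$, and that the second equals $u$ for $t>-\epsilon/2$. Therefore
\[
v=u\ \text{ near }\Sigma,\qquad P(v)=\kappa_+\kappa_-P(u).
\]
Now let $\psi=\varphi|_N$, where $\varphi$ solves the equation near $K^\sharp$. Then $P(u)=0$ near $K^\sharp\cap\{|t|\leq\epsilon\}$, so $P(v)=0$ near $K^\sharp$. Thus $e\circ v$ solves the field equation near $K^\sharp$, and it has the same datum as $\varphi$ near $K^\sharp\cap\Sigma$. By uniqueness $e\circ v=\varphi$ on $K$.
\end{proof}

For a solution $\varphi_0\in\Gamma(M)$, the algebra of \emph{germs} $\cA(M)_{\varphi_0}$ is the quotient of $\cA(M)$ by the functionals that vanish near $\varphi_0$. Multiplying by a bump functional from Lemma \ref{lem:pou} and using \eqref{eq:ideal}, we see that $F$ has zero germ exactly when it vanishes near $\varphi_0$ on some $\cS(K)$.

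\begin{theorem}\label{thm:local}
For every solution $\varphi_0\in\Gamma(M)$, the map $\iota_N$ induces an isomorphism $\cA(N)_{\varphi_0|_N}\to\cA(M)_{\varphi_0}$.
\end{theorem}

\begin{proof}
Given $F\in\cF(M)$, apply Lemma \ref{lem:evol} at $\psi_0=\varphi_0|_N$, and multiply $F_{\cW}$ by a bump functional supported in $\cW$. The product lies in $\cF(N)$ and has the same germ as $F$. This proves surjectivity.

Now let $F\in\cF(N)$ be localized in $L$ and vanish near $\varphi_0$ on $\cS(K)$, where we may assume $K\supset L$. Let $L_1\subset N$ be a compact neighborhood of $L^\sharp$, and let $\psi_n\in\cS_N(L_1)$ converge to $\varphi_0|_N$. By Proposition \ref{prop:cauchy} there are $\varphi_n\to\varphi_0$ which, for large $n$, lie in $\cS(K)$ and agree with $\psi_n$ on $L$. So $F(\psi_n)=0$ for large $n$. As the topology is metrizable, $F$ vanishes near $\varphi_0|_N$ on $\cS_N(L_1)$.
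\end{proof}

This explains why perturbation theory around a solution sees no obstruction to the axiom. We turn to the global statements. Surjectivity of $\iota_N$ is the form of the axiom known as primitive causality \cite{HS}.

\begin{theorem}\label{thm:surj}
The map $\iota_N$ is surjective if and only if, for every compact $K\subset M$, there are compact sets $K'\subset M$ and $L\subset N$ such that
\begin{equation}\label{eq:stable}
\overline{\cC_{K'}}\cap\cC_L\subset\cC_K.
\end{equation}
\end{theorem}

Condition \eqref{eq:stable} says that blow-up is stable. If a datum is regular up to $L$ but not up to $K$, then no datum close to it is regular up to $K'$.

\begin{proof}
Assume \eqref{eq:stable}, and let $F\in\cF(M)$ be localized in $K$. We may enlarge $K'$ so that it contains $K$. Choose an open set $O$, relatively compact in $N$, which contains $L^\sharp$ and $K'^\sharp\cap\Sigma$. Choose a compact $K''\subset M$ which contains $O$ and a neighborhood of $K'^\sharp$. Let $\cZ\subset\Gamma(N)$ be the $O$-closure of $\{\varphi|_N:\varphi\in\cS(K'')\}$. We claim that
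\begin{equation}\label{eq:Z}
E(\psi)=0\text{ on }O\quad\text{and}\quad d(\psi)\in\cC_K\qquad\text{for all }\psi\in\cZ.
\end{equation}
Let $\varphi_n\in\cS(K'')$ converge to $\psi$ on $O$. Then $\psi$ solves the equation on $O\supset L^\sharp$, so $d(\psi)\in\cC_L$. Also $d(\varphi_n)\in\cC_{K'}$. In a chart at $\psi$, replace $\varphi_n$ by $e\circ(\chi\,e^{-1}(\varphi_n))$, where $\chi\in C_c^\infty(O)$ equals $1$ near $K'^\sharp\cap\Sigma$. The new data still lie in $\cC_{K'}$ by Proposition \ref{prop:cauchy}$(ii)$, and they converge to $d(\psi)$ in $\cC$. So \eqref{eq:stable} gives \eqref{eq:Z}.

By \eqref{eq:Z}, Lemma \ref{lem:evol} applies at every point of $\cZ$. The resulting sets $\cW$, together with the complement of $\cZ$, form an $O$-open cover of $\Gamma(N)$. On the complement of $\cZ$ we take the zero functional. Patching by Lemma \ref{lem:pou}, we obtain $F'=\sum_n\rho_nF_{\cW_n}\in\cF(N)$. If $\varphi\in\cS(K'')$, then $\varphi|_N\in\cZ$ and $\varphi$ solves the equation near $K^\sharp$, so $F'(\varphi|_N)=F(\varphi)$. By Theorem \ref{thm:koszul}, $F-F'\in\cI(M)$.

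Conversely, let $\iota_N$ be surjective and let $K$ be compact. Take a relatively compact determined set $\Omega\supset K^\sharp$, a test function $\eta\geq0$ equal to $1$ on $\Omega$, and $l>m/2+2$. Consider the local functional
\[
F(\varphi)=\int\eta\sum_{i\leq l}|\nabla^i\varphi|^2\,d\mu_g.
\]
There are $F'\in\cF(N)$, localized in some $L$, and a compact $K_1$ such that $F=F'$ on $\cS(K_1)$. Put $K'=K_1\cup L\cup\supp\eta$, and let $d_n\in\cC_{K'}$ converge to $d\in\cC_L$. Choose $\varphi_n\in\Gamma(M)$ equal to $\varphi_{d_n}$ near $K'$, so that $F(\varphi_n)=F'(\varphi_n)$. By Proposition \ref{prop:cauchy}$(i)$ and $(ii)$ applied to $L$, the $\varphi_n$ agree on $L$, for large $n$, with the members of a convergent sequence in $\Gamma(M)$. Hence $F'(\varphi_n)$ converges and $F(\varphi_n)$ is bounded. By Sobolev embedding, $(\varphi_{d_n})$ is bounded in $C^2$ on compact subsets of $\Omega$. Proposition \ref{prop:cauchy}$(iii)$ now gives $d\in\cC_K$.
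\end{proof}

\begin{theorem}\label{thm:inj}
The following are equivalent:
\begin{itemize}
\item[$(i)$] $\iota_N$ is injective for every Cauchy neighborhood $N$ of $\Sigma$;
\item[$(ii)$] $\cC_K$ is dense in $\cC$ for every compact $K\subset M$;
\item[$(iii)$] the global data form a dense $G_\delta$ subset of $\cC$.
\end{itemize}
If they hold, $\cI(M)$ is the ideal of all functionals that vanish on the solutions in $\Gamma(M)$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Suppose that $d\notin\overline{\cC_K}$, and take $N=\Omega(d)$. The set $\{\psi\in\Gamma(N):d(\psi)\notin\overline{\cC_K}\}$ is a neighborhood of $\varphi_d$. Choose $F\in\cF(N)$ which vanishes outside it and has $F(\varphi_d)=1$. If $K_1$ is a compact neighborhood of $K^\sharp$, then $F$ vanishes on $\cS(K_1)$, so $F\in\cI(M)$. But $F\notin\cI(N)$, because $\varphi_d$ is a solution on $N$.

$(ii)\Rightarrow(iii)$. The global data are the intersection of the open dense sets $\cC_K$ along an exhaustion of $M$, and $\cC$ is a Baire space.

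$(iii)\Rightarrow(i)$. Let $F\in\cF(N)$ be localized in $L$ and vanish on all global solutions. Let $L_1\subset N$ be a compact neighborhood of $L^\sharp$, and let $\psi\in\cS_N(L_1)$. Choose global data $d_n\to d(\psi)$. By Lemma \ref{lem:ext}, Proposition \ref{prop:cauchy}$(ii)$ and continuity of $F$, we have $F(\psi)=\lim F(\varphi_{d_n})=0$. So $F\in\cI(N)$ by Theorem \ref{thm:koszul}. Since the elements of $\cI(M)$ vanish on global solutions, this proves $(i)$. The case $N=M$ proves the last assertion.
\end{proof}

\begin{theorem}\label{thm:main}
For a Cauchy neighborhood $N$ of $\Sigma$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\iota_N:\cA(N)\to\cA(M)$ is an isomorphism;
\item[$(ii)$] the chain map $\cX^\bullet(N)\to\cX^\bullet(M)$ is a quasi-isomorphism;
\item[$(iii)$] for every compact $K\subset M$ there is a compact $L\subset N$ with $\cC_L\subset\cC_K$.
\end{itemize}
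They hold for all Cauchy neighborhoods of $\Sigma$ if and only if every datum on $\Sigma$ is global. The time-slice axiom holds if and only if every datum on every level set of $t$ is global.
\end{theorem}

\begin{proof}
Statements $(i)$ and $(ii)$ are equivalent by Theorem \ref{thm:koszul}.

$(iii)\Rightarrow(i)$. Surjectivity follows from Theorem \ref{thm:surj}. Let $F\in\cF(N)$ be localized in $L_0$ and belong to $\cI(M)$. Then $F$ vanishes on $\cS(K)$ for some $K\supset L_0$. Choose $L\supset L_0$ with $\cC_L\subset\cC_K$, and a compact neighborhood $L_1\subset N$ of $L^\sharp$. If $\psi\in\cS_N(L_1)$, then $d(\psi)\in\cC_K$. By Proposition \ref{prop:cauchy}$(i)$, some $\varphi\in\cS(K)$ agrees with $\psi$ on $L_0$. So $F(\psi)=0$, and $F\in\cI(N)$ by Theorem \ref{thm:koszul}.

$(i)\Rightarrow(iii)$. Fix $K$. By surjectivity \eqref{eq:stable} holds, and we take $O$, $K''$ and $\cZ$ from the proof of Theorem \ref{thm:surj}. The set $\cW=\{\psi\in\Gamma(N):d(\psi)\in\cC_K\}$ is $O$-open by Proposition \ref{prop:cauchy}$(ii)$, and it contains the $O$-closed set $\cZ$ by \eqref{eq:Z}. Lemma \ref{lem:pou} gives $\rho\in\cF(N)$ which equals $1$ on $\cZ$ and vanishes outside $\cW$. Then $1-\rho$ vanishes on $\cS(K'')$, so it lies in $\cI(M)$. By injectivity it lies in $\cI(N)$, so it vanishes on $\cS_N(L)$ for some compact $L\subset N$. Every $d\in\cC_L$ is the datum of some $\psi\in\cS_N(L)$. Since $\rho(\psi)=1$, we conclude that $d\in\cC_K$.

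If every datum is global, then $\cC_K=\cC$ and $(iii)$ is trivial. Conversely, apply $(iii)$ to $N=\Omega(d)$. As $d\in\cC_L$ for all compact $L\subset N$, we find $d\in\cC_K$ for all $K$, so $d$ is global. The last assertion now follows from Lemma \ref{lem:surfaces}.
\end{proof}

\section{Wave maps and the quartic interaction}

Wave maps into a Riemannian manifold $(Q,h)$ are sections of $B=M\times Q$ with
\[
E(\varphi)^i=\Box_g\varphi^i+g^{\mu\nu}\,\Gamma^i_{jl}(\varphi)\,\partial_\mu\varphi^j\partial_\nu\varphi^l,
\]
where $\Gamma^i_{jl}$ are the Christoffel symbols of $h$.

\begin{corollary}\label{cor:wm}
Consider wave maps on Minkowski spacetime of dimension $m$.
\begin{itemize}
\item[$(i)$] The time-slice axiom holds if $m=2$ and $Q$ is complete.
\item[$(ii)$] It holds if $m=3$ and $Q$ is a Riemannian cover of a compact manifold which admits no nonconstant harmonic map of finite energy from $\R^2$. Hyperbolic spaces are examples.
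\item[$(iii)$] It fails if $m\geq3$ and $Q=S^n$ with $n\geq2$.
\item[$(iv)$] If $Q=\R^n\setminus\{0\}$ with the flat metric and $n>m$, then $\iota_N$ is injective for all Cauchy neighborhoods of $\{t=0\}$, but it is not surjective for $N=\{|t|<1/2\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Whether $d\in\cC_K$ depends only on the restriction of $d$ to a ball. So, to prove that all data are global, we may assume that they are constant outside a larger ball. Such smooth data have global smooth solutions by Gu \cite{Gu} in case $(i)$, and by Sterbenz and Tataru \cite[Corollary 1.4]{ST} in case $(ii)$. Theorem \ref{thm:main} applies.

For $m=3$ and $Q=S^2$ there are smooth data whose solution becomes singular in finite time \cite{RS}. The same solution can be used in all cases of $(iii)$, by taking it independent of the additional coordinates and embedding $S^2$ totally geodesically in $S^n$.

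In case $(iv)$ the solutions are the free $\R^n$-valued fields that avoid the origin. The range of a free field $\varphi$ has measure zero, so $\varphi-c$ is a global solution for almost every $c\in\R^n$. Thus the global data are dense, and Theorem \ref{thm:inj} gives injectivity. The solution $(1-t)c$ on $N$, with $c\neq0$, does not extend to $M$, so $\iota_N$ is not bijective.
\end{proof}

\begin{remark}
For $m=4$ and $Q=S^3$ the failure is explicit. The wave map
\[
\varphi(t,x)=\frac{\big(2(1-t)x,\ (1-t)^2-|x|^2\big)}{(1-t)^2+|x|^2}
\]
of \cite{Sh,TS} is smooth for $t<1$ and has no continuous extension to the point $(1,0)$. By Remark \ref{rem:robust}, it also rules out the axiom for the microcausal algebra. According to the recent preprint \cite{DM}, this blow-up persists under small perturbations of the data, with no symmetry assumed. Given that result, Theorem \ref{thm:inj} shows that $\iota_N$ is not even injective for some $N$.
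\end{remark}

Our last example shows that primitive causality can survive blow-up. The a priori estimate in its proof is of the type found in \cite{Le,Ca}.

\begin{proposition}\label{prop:phi4}
Let $\Sigma$ be a compact Riemannian $3$-manifold, and consider the equation $\partial_t^2\varphi-\Delta\varphi+\lambda\varphi^3=0$ on the ultrastatic spacetime $M=\R\times\Sigma$.
\begin{itemize}
\item[$(i)$] If $\lambda\geq0$, the time-slice axiom holds. The same is true on four dimensional Minkowski spacetime.
\item[$(ii)$] If $\lambda<0$, then $\iota_N$ is surjective for every Cauchy neighborhood of $\Sigma$, but it is not injective for all of them. Moreover, there is a functional which vanishes on all global solutions and does not belong to $\cI(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Z(t)=1+\int_\Sigma(\varphi_t^2+|\nabla\varphi|^2+\varphi^2)$. In three dimensions we have
\[
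\|\varphi^3\|_{H^1}\leq C\|\varphi\|^2_{H^1}\|\varphi\|_{H^2},\qquad\|\varphi^3\|_{H^s}\leq C_s\|\varphi\|_{H^2}^2\|\varphi\|_{H^s}\quad(s\geq2).
\]
By Gronwall's lemma, a bound for $Z$ on a bounded time interval therefore bounds all derivatives of $\varphi$ there in terms of the data. For $\lambda\geq0$, conservation of energy bounds $Z$, and all data are global. This is the classical argument of \cite{Jo}. Minkowski spacetime reduces to large flat tori by finite propagation speed. So $(i)$ follows from Theorem \ref{thm:main}.

For $(ii)$ we rescale to $\lambda=-1$. The energy $\mathcal E=\int_\Sigma(\frac12\varphi_t^2+\frac12|\nabla\varphi|^2-\frac14\varphi^4)$ is conserved, and $y=\int_\Sigma\varphi^2$ satisfies
\begin{equation}\label{eq:virial}
\tfrac12y''+3\mathcal E=\int_\Sigma\Big(\tfrac52\varphi_t^2+\tfrac12|\nabla\varphi|^2+\tfrac14\varphi^4\Big).
\end{equation}
Suppose that the solution exists on $K'=[-T-2,T+2]\times\Sigma$. Integrate \eqref{eq:virial} against $\beta^4$, where $\beta(t)$ is a cutoff supported in $(-T-2,T+2)$ and equal to $1$ on $[-T-1,T+1]$. Since
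\[
\tfrac12\int(\beta^4)''y\,dt\leq C\int\beta^2y\,dt\leq\tfrac18\int\beta^4\int_\Sigma\varphi^4\,dt+C',
\]
we obtain $\int_{-T-1}^{T+1}Z\,dt\leq C_T(1+|\mathcal E|)$. The embedding $H^1\subset L^6$ gives $|Z'|=2|\int_\Sigma\varphi_t(\varphi^3+\varphi)|\leq CZ^2$, that is, $|(\log Z)'|\leq CZ$. So $Z$ is bounded on $[-T-1,T+1]$ in terms of $T$ and the data. By Proposition \ref{prop:cauchy}$(iii)$, $\overline{\cC_{K'}}\subset\cC_K$ for $K=[-T,T]\times\Sigma$, and Theorem \ref{thm:surj} gives surjectivity. The solution $\sqrt2/(1-t)$ on $N=\{|t|<1/2\}$ does not extend to $M$. So this $\iota_N$ is not bijective, and hence not injective.

Finally, if $\mathcal E<0$, then \eqref{eq:virial} gives $y''\geq cy^2+6|\mathcal E|$ with $c>0$, which forces blow-up. Hence global solutions have $\mathcal E\geq0$. Let $f$ be smooth, positive on $(-\infty,0)$ and zero on $[0,\infty)$. Put $F=f(\int\beta(t)\mathcal E(t)\,dt)$, where now $\beta$ is a test function of integral $1$. Then $F\in\cF(M)$ vanishes on all global solutions. The constant datum $(\epsilon,0)$ has negative energy and a lifespan proportional to $1/\epsilon$. So $F$ does not vanish identically on any $\cS(K)$, and $F\notin\cI(M)$ by \eqref{eq:ideal}.
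\end{proof}

\section{Conclusions and Outlook}

For semilinear theories, the on-shell algebra records the large-data behavior of the field equations exactly. The Koszul resolution and the local form of the time-slice axiom need only local solvability, and they always hold. Injectivity, surjectivity and bijectivity of $\iota_N$ express generic regularity, stability of blow-up and global regularity. In particular, to verify the axiom for a given model is to solve its global regularity problem.

Two classes of theories lie outside our hypotheses. For quasilinear equations the causal structure depends on the field, so the regions $N$ and the cones $\Xi_n$ must do so too. For gauge theories the Koszul complex must be replaced by the Koszul--Tate complex. Within the semilinear class, we do not know whether \eqref{eq:stable} holds for wave maps into spheres. By Theorem \ref{thm:surj}, this is the question of whether the nonlinear $\sigma$-model is primitively causal.

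\appendix

\section{A uniform estimate for Green operators}

Wave front sets of propagators and of their variations are studied in \cite{BFR,Co}. We need a bound that is uniform in the coefficients.

\begin{proposition}\label{prop:green}
Let $D$ be normally hyperbolic on a vector bundle $V\to M$. Let $\cK$ be a compact subset of the Fr\'echet space of first order differential operators on $V$ whose coefficients are supported in a fixed compact set. Let $G_A^\pm$ be the Green operators of $D+A$. For all $\eta_1,\eta_2\in C_c^\infty(M)$, the set $\{\eta_1G_A^\pm\eta_2:A\in\cK\}$ is admissible.
\end{proposition}

\begin{proof}
We treat the retarded operators. Let $\Lambda$ be the closed cone of the points $(x,\xi;y,-\xi')$ such that $\xi'\neq0$ and $(x,\xi)$ either equals $(y,\xi')$ or lies on the same null bicharacteristic.

\medskip
\emph{Step 1: the kernels are bounded in $\mathscr D'_\Lambda(M\times M)$.} Otherwise one of the seminorms tends to infinity along a convergent sequence in $\cK$. By the special curve lemma \cite[2.8]{KM}, a subsequence has the form $A(1/n)$ for a smooth curve $s\mapsto A(s)$. So it suffices to prove boundedness along a smooth curve, locally uniformly in $s$. Write $G_s=G^+_{A(s)}$, and let $\mathsf k(s,x,y)$ be its kernel, viewed as a distribution on $\R\times M\times M$. Denote the dual variables by $(\sigma,\xi,\theta)$.

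The energy estimate bounds $G_s:L^2_{\mathrm{comp}}\to H^1_{\mathrm{loc}}$ locally uniformly in $s$. Since $\partial_sG_s=-G_sA'(s)G_s$ and $A'(s)$ maps $H^1_{\mathrm{loc}}$ to $L^2_{\mathrm{comp}}$, the same bound holds for all $s$-derivatives. Integrating by parts in $s$, we see that the localized Fourier transform of $\mathsf k$ decays rapidly in $\sigma$, uniformly in $(\xi,\theta)$. Hence $\sigma=0$ on $\WF(\mathsf k)$.

Next, $(D+A(s))_x\mathsf k=\delta(x,y)$. This is an equation on $\R\times M\times M$ with the real scalar principal symbol $g^{-1}(\xi,\xi)$. Consider a point of $\WF(\mathsf k)\setminus\WF(\delta)$ with $\xi\neq0$. By propagation of singularities (\cite[Theorem 26.1.1]{Ho}, and \cite{De} for systems), $\xi$ is null. Moreover, the bicharacteristic of $(x,\xi)$, with the other variables fixed, stays in $\WF(\mathsf k)$ until it meets $\WF(\delta)$. Followed to the past it leaves $J^+(y)$, outside which $\mathsf k$ vanishes. So it does meet $\WF(\delta)$, and $(x,\xi;y,\theta)\in\Lambda$. If $\theta\neq0$, the transposed equation in $y$ gives the same conclusion. Thus $\WF(\mathsf k)\subset(\R\times\{0\})\times\Lambda$.

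Let $\chi$ be a cutoff on $M\times M$, and let $W$ be a closed cone such that $\supp\chi\times W$ is disjoint from $\Lambda$. For $\beta\in C_c^\infty(\R)$, the Fourier transform of $\beta\chi\mathsf k$ decays rapidly on the closed cone $\R\times(W\cup\{0\})$. Inverting the transform in $\sigma$ shows that the transform of $\beta(s)\chi\mathsf k(s,\cdot,\cdot)$ decays rapidly on $W$, uniformly in $s$. The seminorms of the strong topology are bounded by the energy estimate. This completes Step 1.

\medskip
\emph{Step 2.} Let $\mathsf k_A$ be the kernel of $\eta_1G_A^+\eta_2$. For a smooth section $w$ over $M\times M^r$,
\[
\big((\eta_1G_A^+\eta_2\otimes\mathrm{id})w\big)(x,z)=\int\mathsf k_A(x,y)\,w(y,z)\,d\mu_g(y).
\]
This operation consists of a pull-back of $w$ to $M\times M\times M^r$, a multiplication by the pull-back of $\mathsf k_A$, and a push-forward along $y$, with $y$ confined to $\supp\eta_2$. The cone of the first factor consists of covectors $(\xi,-\xi',0)$ with $\xi\neq0$, and that of the second of covectors $(0,\theta,\zeta)$ with $(\theta,\zeta)\in\Xi_{1+r}$. No two of these sum to zero. By \cite{BDH} and Step 1, the operation is equicontinuous for $A\in\cK$.

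Its target cone consists of the $(\xi,\zeta)$ of two kinds. Either $\xi=0$ and $(0,\zeta)\in\Xi_{1+r}$, or there is $\xi'$ with $(\xi,-\xi')\in\Lambda$ and $(\xi',\zeta)\in\Xi_{1+r}$. In the second case $\xi$ equals $\xi'$ or is its parallel transport along a null geodesic, so it is causal and has the same time orientation as $\xi'$. In both cases $(\xi,\zeta)\in\Xi_{1+r}$.
\end{proof}

\end{document}
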